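\documentclass[12pt]{article}
\usepackage{amsthm, amssymb, amsmath, fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\def\FF{\mathbb{F}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\bZ{\mathbf{Z}}
\def\fa{\mathfrak{a}}
\def\fp{\mathfrak{p}}
\def\fJ{\mathfrak{J}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}

\title{A construction of many distinct squarefree discriminants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n \geq 5$ and every signature, we show that at least $cN^{(3n+1)/(10n-10)}$ squarefree integers in $[-N,N]$ are discriminants of number fields of degree $n$ with that signature. For large $n$, at least $cN^{1/4+1/750}$ squarefree integers in $[-N,N]$ are discriminants of monic irreducible polynomials of degree $n$ with a prescribed number of real roots. Both results are unconditional, and the discriminants may be taken prime to any given integer. Kedlaya obtained the exponent $1/(n-1)$ for both problems. It follows that at least $cN^{3/10}$ real quadratic fields of discriminant at most $N$ have an everywhere unramified $A_n$-extension.
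\end{abstract}

\section{Introduction and results}

Fix a degree $n$, nonnegative integers $r,s$ with $r+2s=n$, and a finite set $S$ of primes. We write $\Delta(f)$ for the discriminant of a polynomial $f \in \ZZ[x]$ of degree $n$. If $f$ is monic and irreducible and $\Delta(f)$ is squarefree, then $\Delta(f)$ is also the discriminant of the field $\QQ[x]/(f)$. The normal closure of a field of degree $n$ with squarefree discriminant $D$ has group $S_n$, and no finite prime ramifies in it over $\QQ(\sqrt{D})$ \cite{kondo}.

How many integers occur as such discriminants? Kedlaya \cite{kedlaya} proved that at least $cN^{1/(n-1)}$ squarefree integers in $[-N,N]$, prime to $S$, are discriminants of monic irreducible polynomials of degree $n$ with $r$ real roots. Bhargava, Shankar and Wang \cite{bsw1, bsw2} later proved that a positive proportion of monic polynomials, and of binary forms, have squarefree discriminant. They obtained $\gg N^{1/2+1/n}$ monogenic fields, and $\gg N^{1/2+1/(n-1)}$ fields in all, with squarefree discriminant in $[-N,N]$. Their theorems do not limit the number of fields which share a discriminant, a difficulty pointed out in \cite[\S 4]{kedlaya}. We prove the following lower bounds for the number of discriminants.

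\begin{theorem} \label{T:fields}
Let $n \geq 5$. There is $c>0$, depending on $n$ and $S$, such that for large $N$ at least
\[
c N^{\frac{3}{10} + \frac{2}{5(n-1)}}
\]
squarefree integers in $[-N,N]$, divisible by no prime of $S$, are discriminants of number fields of degree $n$ and signature $(r,s)$.
\end{theorem}

\begin{theorem} \label{T:monic}
Let $n$ exceed a suitable absolute constant. There is $c>0$, depending on $n$ and $S$, such that for large $N$ at least
\[
c N^{\frac14 + \frac{1}{750}}
\]
squarefree integers in $[-N,N]$, divisible by no prime of $S$, are discriminants of monic irreducible polynomials in $\ZZ[x]$ of degree $n$ with exactly $r$ real roots.
\end{theorem}

The proofs play two kinds of divisors of $\Delta(f)$ against each other. The first kind is Kedlaya's: if $f$ has a prescribed rational critical point, then the critical value gives a factor $\pi(f)$ of $\Delta(f)$ which is linear in $f$. The second kind is an integer $q$ modulo which $f$ has a prescribed double root; this confines $f$ to a lattice of index $q^2$. There are about $H^{n+1}$ polynomials of height at most $H$, and their discriminants have size $N = H^{2n-2}$. Either device alone distinguishes only about $H^{(n+1)/2}$ of them, which gives an exponent tending to $1/4$.

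To do better, we count pairs $(f_1,f_2)$ with the same $\pi$ and the same $q$. The equation $\pi(f_1) = \pi(f_2)$ is linear, so once the double roots are chosen these pairs form a lattice. On average over the double roots we can count its points nearly sharply when $q$ and $\pi$ have sizes $H^{(n+1)/5}$ and $H^{2(n+1)/5}$. This distinguishes nearly $H^{3(n+1)/5}$ polynomials. For Theorem~\ref{T:monic} we must also exclude large square factors of $\Delta(f)$. Our families are too thin for the tail estimates of \cite{bsw1,bsw2}, so we prove another one (Proposition~\ref{P:tail}). Its limited range accounts for the smaller exponent.

Taking $s=0$ and $s=1$ in Theorem~\ref{T:fields} gives the following.

\begin{cor} \label{C:unramified}
For $n \geq 5$ and large $N$, there are at least $cN^{(3n+1)/(10n-10)}$ real quadratic fields of discriminant at most $N$ which are unramified at $S$ and have an $A_n$-extension unramified at every place. The same holds for imaginary quadratic fields of discriminant at least $-N$.
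\end{cor}

In \cite{bsw2} the unramified $A_n$-extensions themselves are counted, and \cite{kedlaya} is cited as the best bound for the number of quadratic fields beneath them. Dietmann, Ostafe and Shparlinski \cite{dos} bound the number of monic polynomials of height $H$ with a given field discriminant, saving less than one power of $H$. For $n \equiv 1 \pmod 4$ they also obtain $N^{1/(n-1)+o(1)}$ quadratic fields from discriminants of trinomials. Divisibility of polynomial discriminants is studied by Fourier analysis in \cite{agllsz}. We omit $n=4$ because there the exponent $1/2-\eps$ follows from \cite{bhargava} and \cite{kluners}.

\section{Construction of the polynomials}

The \emph{height} $\|w\|$ of a polynomial, or of a pair of polynomials, is the Euclidean norm of its coefficient vector. The successive minima of a lattice are $\lambda_1 \leq \lambda_2 \leq \cdots$, and $\det$ is its covolume. We fix $\eps>0$, sufficiently small in terms of $n$, and let $H \to \infty$. Implied constants may depend on $n,S,\eps$. We write $X \lesssim Y$ if $X \ll H^{C\eps} Y$ with $C$ depending only on $n$, and $X \approx Y$ if $X \lesssim Y \lesssim X$. Put
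\[
P = H^{\eps}, \qquad P_1 = P^{1+\eps}.
\]
Then $P_1^t \approx P^t$ for $t \leq n/\eps$, and a nonzero integer of size $H^{O(1)}$ has $O(1)$ prime factors $p \geq P$.

We use two families, one for each theorem. Each depends on a separable polynomial $g_0$ with rational roots, through the lattices
\[
V = \{w \in \ZZ[x] : \deg w \leq n,\ g_0 \mid w'\}, \qquad V_0 = \{w \in V : g_0^2 \mid w\}.
\]
Note that in any degree and signature there is a separable real polynomial whose critical points are all real and simple: perturb a polynomial having only simple and double real roots.

\medskip \noindent
\textbf{Family I} ($n \geq 5$). Put $m_0 = n! \prod_{p \in S} p$, and let $B$ be a large power of $m_0$. Define $H$ and $Q$ by
\[
B^{n-1} = H^{(2n-3)/5}, \qquad Q = H^{(n+1)/5}.
\]
Thus $B \leq H^{2/5}$, $HB^{n-1} = Q^2$ and $(H/B^2)^{n-1} = Q$. Put
\[
g_0 = Bx-1, \qquad \Gamma = V, \qquad f_0 = 0, \qquad \pi(w) = nB^{n-1} w(1/B).
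\]
A basis of $V$ consists of $1$ and the polynomials $x^i - \frac{iB}{i+1}x^{i+1}$ for $1 \leq i < n$. Hence $\pi$ is integral on $V$, we have $\lambda_1(V)=1$, and the other $n-1$ minima of $V$ are $\asymp B$. The $n-1$ minima of $V_0$ are $\asymp B^2$. Fix a separable $\phi \in \RR[x]$ of degree $n$ with $r$ real roots and $\phi'(0)=0$.

\medskip \noindent
\textbf{Family II} ($n$ large). Put $d = \lfloor n/60 \rfloor$. Choose a separable $\phi_1 \in \RR[x]$ of degree $n-2$ with $r-2$ real roots and negative leading coefficient if $r \geq 2$, and with $r$ real roots and positive leading coefficient otherwise. After perturbing and rescaling, we may assume that $\phi_1$ has integer critical points $c_1 < \cdots < c_d$. Put $m_0 = n! \prod_{p \in S} p \prod_{i<j}(c_j-c_i)$, $a_i = m_0^2c_i$ and $\phi(x) = \phi_1(x/m_0^2)$, and set
\begin{gather*}
g_0 = \prod_{i=1}^d (x-a_i), \qquad \Gamma = \{w \in V : \deg w \leq n-2\}, \\
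f_0 = \int_0^x nt^{n-1-d}g_0(t)\,dt, \qquad \pi(w) = (w(a_1),\dots,w(a_d)).
\end{gather*}
The members of $f_0+\Gamma$ are monic integer polynomials. Also put $\nu = 2n+2-3d$ and $Q = H^{\nu/4}$.

\medskip
In both families, $V_0$ is the kernel of $\pi$ on $V$. Scale $\phi$ to have height $1/4$, let $\Omega$ be a small fixed ball about $\phi$, and put $\cF_0 = f_0 + (\Gamma \cap H\Omega)$. Then $\#\cF_0 \asymp H^v$, where
\[
v = 3(n+1)/5 \ \text{ in Family I}, \qquad v = n-1-d \ \text{ in Family II}.
\]
For large $H$, every $f \in \cF_0$ has degree $n$, height at most $H/2$, and exactly $r$ real roots. (In Family II, $f_0+w$ has $n-2$ roots near those of $\phi$. The other two are asymptotic to $\pm\sqrt{-a}$, where $a$ is the leading coefficient of $w$.)

A \emph{point} is a pair $(p,u)$ with $p \in [P,P_1]$ prime, $u \in \FF_p$ and $g_0(u) \neq 0$. A \emph{configuration} $Z$ is a sequence of points with distinct primes, and $q(Z)$ is the product of these primes. For a set $\Lambda$ of integer polynomials, put
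\[
\Lambda(Z) = \{w \in \Lambda : w(u) \equiv w'(u) \equiv 0 \pmod p \text{ for all } (p,u) \in Z\}.
\]
Lemma~\ref{L:generic} will single out a class of \emph{generic} configurations, of a length $\ell$ with $P^{2\ell} \approx H^v$. The aim of this section is the following statement.

\begin{prop} \label{P:supply}
In either family there is a set $\cF \subseteq \cF_0$ with $\#\cF \gg H^v$ whose members $f$ have the following properties.
\begin{enumerate}
\item[(i)] The polynomial $f$ is irreducible, and $\Delta(f)$ is prime to $m_0$.
\item[(ii)] Modulo each prime, the binary form of degree $n$ defined by $f$ is either separable, or has one finite double root and no other multiple root.
\item[(iii)] No prime $p \leq H$ satisfies $p^2 \mid \Delta(f)$.
\item[(iv)] There is a generic configuration $Z(f)$ of length $\ell$ with $f \in V(Z(f))$.
\end{enumerate}
\end{prop}

We shall often use the fact that two linearly independent polynomials of degree at most $n$ over $\FF_p$, with $p>n$, have nonzero Wronskian. It implies that on a space of such polynomials of dimension $m$, the map $w \mapsto (w(u),w'(u))$ has rank $\min(m,2)$ for all but $O(1)$ values of $u$.

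\begin{lemma} \label{L:generic}
Choose $\ell \leq n/\eps$ points independently, giving $(p,u)$ probability proportional to $p^{-2}$. With probability $1-o(1)$ they form a configuration in which every subconfiguration $Z$ has the following properties, where $q = q(Z)$.
\begin{enumerate}
\item[(a)] Let $\Lambda$ be $\Gamma$ or $V_0$, and let $m$ be its rank. Then $\Lambda(Z)$ has index $q^2$ in $\Lambda$, and its minima $\lambda_i$ satisfy
\[
\lambda_1 \gg \min(q\lambda_1(\Lambda), \lambda_2/P_1), \qquad \lambda_m \ll \max(\lambda_m(\Lambda), P_1\lambda_2).
\]
\item[(b)] If a primitive $g \in \ZZ[x]$ of degree $e \leq n$ vanishes at all points of $Z$, then $q \lesssim \|g\|^{e+1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sum of $p^{-2}$ over all points tends to $\log(1+\eps)$. So a set containing $O(1)$ points for each prime has probability $O(1/P)$, and the primes are distinct with probability $1-O(1/P)$. There are $O(1)$ subconfigurations, so we may treat one at a time.

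For (a), impose the points successively. Let the current lattice have minima $\lambda_i$, and take a basis $w_i$ with $\|\sum x_iw_i\| \asymp \max |x_i|\lambda_i$. Since $\Lambda$ is saturated in $\ZZ[x]$, the $w_i$ are independent modulo the next prime $p$. With probability $1-O(1/P)$, the Wronskian of $w_1,w_2$ does not vanish at the next point. The new lattice then has index $p^2$. It meets $\ZZ w_1 + \ZZ w_2$ in $p\ZZ w_1 + p\ZZ w_2$, and for each $i \geq 3$ it contains a vector $w_i + x_1w_1+x_2w_2$ with $|x_1|,|x_2| \leq p$. Its minima therefore satisfy
\[
\lambda_1' \gg \min(p\lambda_1,\lambda_3), \qquad \lambda_2 \leq \lambda_2' \ll p\lambda_2, \qquad \lambda_m' \ll \max(\lambda_m,p\lambda_2),
\]
and (a) follows by induction.

For (b), let $Z$ have $t \geq 1$ points. There are $O(P^{t-1})$ polynomials of degree $e$ with $\|g\|^{e+1} \leq P^{t-1}$, and each primitive one vanishes on $Z$ with probability $O(P^{-t})$.
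\end{proof}

Call these configurations, and their subconfigurations in any order, \emph{generic}. In (a), put $\mu = (q^2\det\Lambda)^{1/m}$, so that $\prod \lambda_i \asymp \mu^m$. If $\lambda_m(\Lambda) \lesssim \mu \lesssim q\lambda_1(\Lambda)$, then (a) gives $\lambda_1 \gtrsim \mu$ or $\lambda_m \lesssim \mu$ or $\lambda_m \lesssim \lambda_1$. In each case,
\begin{equation} \label{eq:balanced}
\lambda_i(\Lambda(Z)) \approx (q^2\det\Lambda)^{1/m} \qquad (1 \leq i \leq m).
\end{equation}
Thus \eqref{eq:balanced} always holds for $V_0$, and for $\Gamma$ in Family II. It holds for $\Gamma=V$ in Family I when $q^2 \gtrsim Q$, because $B \leq Q$ and $B^{n-1} \leq Q^{(n-2)/2}$.

We now fix $\ell = \lfloor v/(2\eps) \rfloor - C_0$, with $C_0$ large in terms of $n$. Since $H^m/\det\Gamma \asymp H^v$ for $m$ the rank of $\Gamma$, every generic $Z$ of length $\ell$ satisfies
\begin{equation} \label{eq:full}
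H \lesssim \lambda_i(\Gamma(Z)) \leq H^{1-\eps} \quad \text{for all } i.
\end{equation}

One local calculation is needed. Suppose that $f$ satisfies (ii) at an odd prime $p$, with double root $u$. Let $\tilde u \in \ZZ_p$ be the root of $f'$ lifting $u$. Then
\begin{equation} \label{eq:valuation}
v_p(\Delta(f)) = v_p(f(\tilde u)).
\end{equation}
Indeed, if $x_1,x_2$ are the roots of $f$ reducing to $u$, then $\Delta(f)$, $f'(x_1)f'(x_2)$, $(x_1-\tilde u)(x_2-\tilde u)$ and $f(\tilde u)$ agree up to units.

\begin{proof}[Proof of Proposition~\ref{P:supply}]
Let $\Psi(f)$ be the coefficient of $x^n$ in $f$ multiplied by the discriminant of $\Delta(f+b)$ with respect to $b$. This polynomial does not involve the constant term of $f$. It is nonzero exactly when $f$ has $n-1$ distinct critical values. It does not vanish identically on $f_0+\Gamma$. Indeed, a general member has distinct critical points. If the values at two of them agreed identically, then differentiation would show that every $w \in \Gamma$ takes equal values at these two points, whereas $\Gamma$ separates points.

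If $\Psi(f) \neq 0$, then $f+b$ has group $S_n$ over $\QQ(b)$ \cite[\S 4.4]{serre}. By the theorems of Hilbert and Chebotarev, some member of $f_0+\Gamma$ is irreducible of degree $n$ modulo a prime $p_1 \nmid m_0$. In Family I, translation identifies $V \otimes \ZZ[1/m_0]$ with the module defined by $w'(0)=0$. So in both families we may take $p_1$ independent of $H$, and $\Psi$ is nonzero on the family modulo all primes beyond a bound independent of $H$.

For each prime $p$, some member has $p \nmid \Delta(f)$. For $p \nmid m_0$ this follows by varying the constant term, and such members have density $1-O(1/p)$. For $p \mid m_0$, the reduction of Family I contains every separable polynomial of degree $n-1$. The reduction of Family II contains $x^n+1$, $x^n+x^{n-2}+1$ and $x^n+x^{n-3}+1$, one of which is separable.

Let $M$ be a large constant. Require that $f$ be irreducible of degree $n$ modulo $p_1$, and that $p \nmid \Delta(f)$ for all $p \leq M$. These congruences imply (i) and have density $\delta \gg (\log M)^{-O(1)}$. By \eqref{eq:full}, for each generic $Z$ of length $\ell$ they hold for $(\delta+o(1))q(Z)^{-2}\#\cF_0$ members of $\cF_0(Z)$. By Lemma~\ref{L:generic} we have $\sum_Z q(Z)^{-2} \gg 1$. Each $f$ arises from $O(1)$ configurations, because $q(Z)$ divides $\Delta(f)$. So a proportion $\gg (\log M)^{-O(1)}$ of $\cF_0$ satisfies both the congruences and (iv), with implied constants independent of $M$.

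It now suffices to show that (ii) or (iii) fails at a prime $p>M$ for a proportion $O(1/M)+o(1)$ of $\cF_0$. This is Ekedahl's sieve \cite{ekedahl}. Use a reduced basis of $\Gamma$ containing $1$, namely the displayed basis in Family I. All coordinates range over intervals of length $\gg H^{1/2}$. A multiple root at infinity occurs only in Family I and forces $p$ to divide the last two coordinates, which has the required probability. Any other failure of (ii) forces $p \mid \Psi(f)$ and, given the other coordinates, confines the constant term to $O(1)$ classes modulo $p$. For $p \leq H^{1/2}$ this has probability $O(p^{-2})$. The larger primes contribute $o(1)$ in total, since $\Psi(f)=0$ has probability $o(1)$ and otherwise $O(1)$ of them divide $\Psi(f)$. Finally, given (ii), equation \eqref{eq:valuation} shows that $p^2 \mid \Delta(f)$ confines the constant term to $O(1)$ classes modulo $p^2$. The sum of $O(p^{-2}+H^{-1})$ over primes $M<p \leq H$ is $O(1/M)+o(1)$.
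\end{proof}

\section{Controlling repeated discriminants}

Fix a choice of $Z(f)$ for each $f \in \cF$. Call $f_1,f_2 \in \cF$ \emph{equivalent} if $\pi(f_1)=\pi(f_2)$ and the configurations $Z(f_1),Z(f_2)$ have the same sequence of primes. Let $E$ be the set of equivalent pairs. By the Cauchy--Schwarz inequality, any subset containing half of $\cF$ meets $\gg H^{2v}/\#E$ classes. The discriminant will nearly determine the class, so the main task is to bound $\#E$.

\begin{prop} \label{P:pairs}
In Family I we have $\#E \lesssim Q^{3+3/(2n)}$. In Family II we have
\[
\#E \lesssim Q^3H^{3+(3/2-\sqrt2)\kappa\nu}, \qquad \text{where } \kappa = \frac{d}{2(n+1-2d)}.
\]
\end{prop}

The set $E$ lies in the ball of radius $H$ in the saturated lattice
\[
L = \{(w_1,w_2) \in V \times V : \pi(w_1)=\pi(w_2)\}.
\]
A \emph{triple} $z=(p,u_1,u_2)$ consists of two points with the same prime. A \emph{chain} $\bZ$ is a sequence of at most $\ell$ triples with distinct primes. It amounts to two configurations $Z_1,Z_2$, and we call it generic if both are. Write $\bZ_t$ for its initial segment of length $t$, and put
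\[
L(\bZ) = L \cap (V(Z_1) \times V(Z_2)).
\]
Let $\Phi(\bZ,R)$ be the number of vectors of $L(\bZ)$ of height at most $R$, and let $W(\bZ,R)$ be their span over $\QQ$. We have $\Phi(\bZ,R) \asymp \prod_i \max(1,R/\lambda_i)$, so
\begin{equation} \label{eq:scaling}
\Phi(\bZ,R') \ll (R'/R)^{\dim W(\bZ,R')}\Phi(\bZ,R) \qquad (R \leq R').
\end{equation}
In both families $\Phi(\emptyset,H) \ll Q^4$. Put $k = \lfloor \log Q/\log P \rfloor$, so that $k<\ell$ and there are $\lesssim Q^3$ chains of length $k$. A typical triple imposes four conditions modulo $p$, so one expects $\Phi(\bZ,H) \lesssim 1$ for such a chain. We have to account for the triples which impose fewer conditions on the short vectors.

For a triple $z$, let $J_i$ send $(w_1,w_2)$ to $(w_i(u_i),w_i'(u_i)) \in \FF_p^2$. Given a space $U$ of pairs over $\FF_p$, let $\rho$ be the rank of $(J_1,J_2)$ on $U$. Suppose that $p$ does not occur in $\bZ$, and that $U$ is the reduction of $W(\bZ,R) \cap L$. Then
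\begin{equation} \label{eq:cut}
\Phi(\bZ z,P_1R) \ll p^{-\rho}\,\Phi(\bZ,P_1R).
\end{equation}
To see this, note that the vectors of $L(\bZ)$ of height at most $R$ generate a subgroup of bounded index in $W(\bZ,R) \cap L(\bZ)$, so their reductions span $U$. Choose $\rho$ of them with independent images under $(J_1,J_2)$. Translating the set counted on the left by their combinations with coefficients in $[0,p)$ gives $p^\rho$ disjoint subsets of $L(\bZ)$, all of height at most $5P_1R$.

Call a space of pairs \emph{wide} if it has dimension at least $4$ and both of its projections have dimension at least $2$.

\begin{lemma} \label{L:ranks}
Let $p \in [P,P_1]$ be prime and let $U$ be a subspace of $L/pL$. Consider the triples with prime $p$.
\begin{enumerate}
\item[(a)] If $\dim U \geq 4$, then $O(p)$ triples have $\rho \leq 1$.
\item[(b)] If $U$ is wide, then $O(p)$ triples have $\rho \leq 3$, and $O(1)$ have $\rho \leq 1$.
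\item[(c)] In Family I, suppose that $\dim U \geq n+1$. Then $U$ is wide, and $O(1)$ triples have $\rho=2$ with both $J_1$ and $J_2$ nonzero on $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\dim \pr_iU \geq 2$, then $J_i$ has rank $2$ for all but $O(1)$ values of $u_i$. This gives (a) and the second part of (b). For the first part, put $U_1 = U \cap \ker\pr_2$. For all but $O(1)$ values of $u_1$, the map $J_1$ has rank $2$ on $U$ and rank $\min(2,\dim U_1)$ on $U_1$. Then $\pr_2(\ker J_1)$ has dimension $\min(\dim U-2,\dim\pr_2U) \geq 2$, so $\rho=4$ for all but $O(1)$ values of $u_2$.

In (c), $V$ and $V_0$ have ranks $n$ and $n-1$. So $U_2 = \{w : (0,w) \in U\}$ is a nonzero subspace of $V_0/pV_0$, and $\dim\pr_1U \geq 2$, with equality only if $U_2 = V_0/pV_0$. By symmetry $U$ is wide. There are $O(1)$ triples for which both $J_i$ have rank $1$. We may therefore suppose that $J_1$ has rank $2=\rho$, so that $\ker J_1 \subseteq \ker J_2$. Then $u_2$ is a root of every element of $U_2$, which leaves $O(1)$ choices for $u_2$. As $g_0(u_2) \neq 0$, we also have $U_2 \neq V_0/pV_0$, so $\dim\pr_1U \geq 3$. Fix $u_2$ and a nonzero component $\chi$ of $J_2$. It is a combination of the components of $J_1$, so $J_1$ has rank at most $1$ on $\ker\chi$. Since $\dim\pr_1(\ker\chi) \geq 2$, this leaves $O(1)$ choices for $u_1$.
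\end{proof}

The next lemma is a contraction inequality for a fractional power of a lattice point count, in the spirit of \cite{emm}.

\begin{lemma} \label{L:half}
Let $1 \leq t \leq k$ and $R \leq H$. Summing over the chains $\bZ$ of length $t$ for which $W(\bZ_{t-1},R)$ is wide, we have
\[
\sum_{\bZ} \Phi(\bZ,R)^{1/2} \lesssim P^t\,\Phi(\emptyset,R)^{1/2}.
\]
\end{lemma}
\begin{proof}
All the spaces $W(\bZ_i,R)$ with $i<t$ are wide. Fix $\bZ_i$ and sum $p^{-\rho/2}$ over the next triple. If the reduction modulo $p$ is wide, then $p$ contributes $O(1)$ by Lemma~\ref{L:ranks}(b). Otherwise $p$ divides one of two fixed nonzero $2 \times 2$ minors of size $O(H^2)$. There are $O(1)$ such primes, and each contributes $O(p)$ by Lemma~\ref{L:ranks}(a). The total is $O(P_1)$. Now apply \eqref{eq:cut} $t$ times, and then \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:pairs} for Family II]
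It suffices to bound the sum of $\Phi(\bZ,H)$ over generic chains of length $k$. Put $q = q(Z_1) \approx Q$. The lattices $V_0(Z_i)$ have index $q^2$ in $V_0$, and by \eqref{eq:balanced} all their minima are $\approx H^{1+\kappa}$. Hence $L = L(\bZ) + (V_0 \times V_0)$, and $L(\bZ)$ has rank $\nu$ and covolume $\approx H^\nu$. Lift a fixed basis of $L/(V_0 \times V_0)$ to $L(\bZ)$ and reduce it modulo $V_0(Z_1) \times V_0(Z_2)$. This shows that all minima of $L(\bZ)$ are $\lesssim H^{1+\kappa}$. With $m = \dim W(\bZ,H)$, we obtain
\[
\Phi(\bZ,H) \asymp \prod_{i \leq m} \frac{H}{\lambda_i} \approx \prod_{i>m} \frac{\lambda_i}{H} \lesssim H^{\kappa(\nu-m)}.
\]

Both projections are injective on the vectors of $L(\bZ)$ of height at most $H$. So $\Phi(\bZ,R) \ll H^3$ whenever $R \leq H$ and $W(\bZ,R)$ is not wide. In particular, the chains with $W(\bZ,H)$ not wide contribute $\lesssim Q^3H^3$.

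For any other chain, let $y \geq 1$ be the largest power of $2$ such that $W(\bZ,H/y)$ is wide. Then $\Phi(\bZ,H) \ll H^3y^m$ by \eqref{eq:scaling}. By Lemma~\ref{L:half}, the number of chains with a given $y$ is $\lesssim Q(H/y)^{\nu/2} = Q^3y^{-\nu/2}$. So each of the $O(\log H)$ pairs $(y,m)$ contributes
\[
\lesssim Q^3H^3y^{-\nu/2}\min(y^m,H^{\kappa(\nu-m)}).
\]
If $m \leq \nu/2$, this is at most $Q^3H^3$. Otherwise bound the minimum by the geometric mean with weights $\nu/(2m)$ and $1-\nu/(2m)$, and use $(\nu-m)(1-\nu/(2m)) \leq (3/2-\sqrt2)\nu$.
\end{proof}

For Family I we need a sharper argument. An equivalent pair comes with a chain of length $\ell$, which is about $3k/2$, so we have some freedom in choosing $k$ of its triples.

\begin{lemma} \label{L:select}
In Family I, all but $\lesssim Q^3$ pairs $(f_1,f_2) \in E$ have the following property: some chain $\bZ$ formed from $k$ of the triples of $(Z(f_1),Z(f_2))$ satisfies $\dim W(\bZ,H) \leq n$.
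\end{lemma}
\begin{proof}
Consider any chain $\bZ$ such that $W = W(\bZ,H)$ has dimension $m \geq n+1$ and $L(\bZ)$ meets $E$. We attach to it the following data, all depending only on $\bZ$. Fix $(h_1,h_2) \in E \cap L(\bZ)$, and put
\[
\Theta = W \cap L(\bZ), \qquad \Theta_1 = \{w : (w,0) \in \Theta\}, \qquad \Theta_2 = \{w : (0,w) \in \Theta\}.
\]
These lattices have bases of height $H^{O(1)}$, and $\Theta_1,\Theta_2 \neq 0$ since $m>n$. Let $\Sigma_i$ consist of the basis of $\Theta_i$, the derivatives of that basis, and the pairwise Wronskians of the $i$th components of the basis of $\Theta$. Let $g_i$ be the product of the distinct primitive irreducible polynomials, other than $g_0$, which divide all members of $\Sigma_i$. Put $d_i = \deg g_i$. By Cramer's rule, the primitive greatest common divisor of $\Sigma_i$, multiplied by some nonzero integer $b_i$ of size $H^{O(1)}$, lies in the ideal of $\ZZ[x]$ generated by $\Sigma_i$. Call $p \in [P,P_1]$ \emph{bad} if it divides $b_1b_2\Delta(h_1)\Delta(h_2)$. There are $O(1)$ bad primes.

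For a triple whose prime does not occur in $\bZ$, compute $\rho$ on the reduction $U$ of $\Theta$. Call the triple \emph{usable} if $\rho \geq 2$, or if $\rho=1$ and $p$ is bad. When $p$ is not bad, both $J_i$ are nonzero on $U$, because they are nonzero on $(h_1,h_2)$. By Lemma~\ref{L:ranks}(b) and (c), the sum of $p^{-\rho}$ over usable triples with prime $p$ is then $O(p^{-2})$. For bad $p$ it is $O(p^{-1})$. So \eqref{eq:cut} gives
\[
\sum_{z \text{ usable}} \Phi(\bZ z,P_1H) \ll P^{-1}\Phi(\bZ,P_1H).
\]
Consequently the lattices reached from $L$ by $k$ successive usable triples contain altogether $\lesssim Q^4P^{-k} \approx Q^3$ members of $E$.

Given $(f_1,f_2) \in E$, select usable triples from its chain one at a time. If the dimension of $W$ falls to $n$ or less within $k$ steps, we may complete the selection arbitrarily. It therefore suffices to prove that a usable triple remains as long as $m \geq n+1$. Suppose that none does.

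Each remaining triple then has $\rho=0$, or has $\rho=1$ with $p$ not bad. Let $q_1$ be the product of the primes of the second kind. For such a triple, $J_1$ and $J_2$ have rank $1$ and the same kernel on $U$. So all members of $\Sigma_i$ vanish at $(p,u_i)$, and hence so does $g_i$. It follows that
\begin{equation} \label{eq:stuck}
\Theta_i \subseteq V_0(Z(f_i)), \qquad q_1 \lesssim \|g_i\|^{d_i+1},
\end{equation}
the second by Lemma~\ref{L:generic}(b). Moreover, $\pr_i\Theta$ has a subgroup of index at most $q_1$ contained in $V(Z(f_i))$.

By symmetry assume $d_2 \leq d_1$. Every member of $\Theta_i$ is divisible by $g_0^2g_i^2$, so $2(d_1+1) \leq n$. At each root $\theta$ of $g_0g_1$, the members $w$ of $\pr_1\Theta$ satisfy a common nontrivial linear relation between $w(\theta)$ and $w'(\theta)$, because their Wronskians vanish there. These $d_1+1$ relations are independent by Hermite interpolation. Thus $\pr_1\Theta$ has rank at most $n-d_1$, and the rank $j$ of $\Theta_2$ satisfies $j \geq d_1+1 \geq d_2+1$.

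By \eqref{eq:stuck} and \eqref{eq:balanced}, a nonzero member of $\Theta_2$ has height $\gtrsim B^2Q^{3/(n-1)} = H^3/B^4$. Being divisible by $g_0^2g_2^2$, it also has height $\gg B^2\|g_2\|^2$. Taking the geometric mean and using $B \leq H^{2/5}$, we get $\lambda_1(\Theta_2) \gtrsim H^{11/10}\|g_2\|$. By \eqref{eq:full}, we have $\det(\pr_1\Theta) \gtrsim H^{m-j}/q_1$. Since $\Theta$ contains $m$ independent vectors of height at most $H$,
\[
H^m \geq \det\Theta \geq \det\Theta_2 \cdot \det(\pr_1\Theta) \gtrsim H^{m+j/10}\,\frac{\|g_2\|^j}{q_1} \gtrsim H^{m+1/10}.
\]
This is impossible for small $\eps$ and large $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:pairs} for Family I]
By Lemma~\ref{L:select}, it remains to count the pairs lying in $L(\bZ)$ for some generic $\bZ$ of length $k$ with $\dim W(\bZ,H) \leq n$.

First consider any generic chain $\bZ'=(Z_1',Z_2')$ whose product of primes $q$ satisfies $q^2 \gtrsim Q$, and put $y = (Q^3/q^2)^{1/n}$. By \eqref{eq:balanced}, the minima of $V(Z_i')$ are $\approx H/y$, and those of $V_0(Z_i')$ are $\gtrsim H$. Hence
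\begin{equation} \label{eq:narrow}
\Phi(\bZ',R) \lesssim (1+yR/H)^3 \quad \text{if $R \leq H$ and $W(\bZ',R)$ is not wide.}
\end{equation}
This is clear if the dimension is at most $3$. If instead a projection has dimension at most $1$, then it takes $\lesssim 1+yR/H$ values on the vectors counted, each $\lesssim 1$ times.

Suppose that $W(\bZ,H)$ is not wide, and let $t \geq 1$ be least such that $W(\bZ_t,H)$ is not wide. Since $V_0 \times V_0$ spans a wide space, some minimum of one of the two sublattices of $V_0$ defined by $\bZ_t$ exceeds $H$. By \eqref{eq:balanced} this gives $P^{2t} \gtrsim Q$. By \eqref{eq:narrow} and Lemma~\ref{L:half}, the sum of $\Phi(\bZ_t,H)$ over all such initial segments of length $t$ is
\[
\lesssim (Q^3/P^{2t})^{3/(2n)}P^tQ^2 \leq Q^{3+3/(2n)},
\]
because the middle expression increases with $P^t \leq Q$.

Suppose instead that $W(\bZ,H)$ is wide. Let $R$ be the least number of the form $2^{-i}H$ for which $W(\bZ,R)$ is wide. Here $y \approx Q^{1/n}$ and $R \gtrsim H/y$, so $R \geq H/Q^{1/(n-1)} = B^2$. Therefore
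\[
\Phi(\emptyset,R) \ll R(R/B)^{n-1}(R/B^2)^{n-1} = Q^4(R/H)^{2n-1}.
\]
We have $\Phi(\bZ,H) \ll (H/R)^n\Phi(\bZ,R)$ by \eqref{eq:scaling}, and $\Phi(\bZ,R) \lesssim (yR/H)^3$ by \eqref{eq:narrow} applied at $R/2$. By Lemma~\ref{L:half}, the chains with a given $R$ contribute
\[
\lesssim (H/R)^n(yR/H)^{3/2} \cdot Q \cdot Q^2(R/H)^{n-1/2} = Q^3y^{3/2}R/H \lesssim Q^{3+3/(2n)}.
\]
Summing over the $O(\log H)$ values of $t$ and $R$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:fields}]
Use Family I. For $f \in \cF$, let $D$ be the discriminant of $\QQ[x]/(f)$. This field has signature $(r,s)$, and $\Delta(f)/D$ is the square of an integer. In particular $|D| \ll H^{2n-2}$, and $D$ is odd and prime to $S$. By (ii) and Hensel's lemma, $\QQ_p[x]/(f)$ is the product of an unramified algebra and an algebra of degree at most $2$. So $D$ is squarefree.

The integer $\pi(f)$ is nonzero and $O(Q^2)$, and each value is taken $O(Q)$ times, since $\ker\pi=V_0$. After discarding $O(Q^3/P)$ polynomials, we may assume that $\pi(f)$ has no square factor greater than $P^2$. By \eqref{eq:valuation} with $\tilde u = 1/B$, every prime dividing $\pi(f)$ to an odd power divides $m_0D$. By (iii), every prime of $Z(f)$ divides $D$. The divisor bound now shows that each $D$ arises from $\lesssim 1$ equivalence classes. By Proposition~\ref{P:pairs}, the number of distinct $D$ is $\gtrsim Q^{3-3/(2n)}$.

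The allowed values of $H$ form a geometric progression, so we can choose one with $H^{2n-2} \asymp N$ and all $|D| \leq N$. The resulting exponent of $N$ is
\[
\frac{3(n+1)(2n-1)}{20n(n-1)} - O(\eps) = \frac{3n+1}{10(n-1)} + \frac{n-3}{20n(n-1)} - O(\eps),
\]
where the implied constant depends only on $n$. For small $\eps$ this proves the theorem.
\end{proof}

\section{Controlling large square factors}

In Theorem~\ref{T:fields}, square factors of $\Delta(f)$ did no harm, because they disappear from the field discriminant. For Theorem~\ref{T:monic} we must show that they are rare.

\begin{prop} \label{P:tail}
In Family II, with $n$ sufficiently large, all but $o(H^v)$ members of $\cF$ have squarefree discriminant.
\end{prop}

If $f \in \cF$ and $p^2 \mid \Delta(f)$, then \eqref{eq:valuation} shows that $f \in I^2$ for a maximal ideal $I=(p,x-u)$ of $\ZZ[x]$. This is the weakly divisible case of \cite{bsw1}. We shall choose a small polynomial $g \in I$ and count the possible residues of $f$ modulo $g$. Such a residue is divisible by the square of a prime ideal, and the cofactor determines the class of that prime up to $2$-torsion.

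We recall some facts from \cite[\S 2]{wood1}. Let $g$ be primitive and separable, of degree $e$ and with leading coefficient $a$. Let $\theta$ be the class of $x$ in $K = \QQ[x]/(g)$. The order $\cO_g \subset K$ attached to $g$ has index $|a|^{e-1}$ in $\ZZ+\ZZ\theta+\cdots+\ZZ\theta^{e-1}$, and it agrees with $\ZZ[\theta]$ at primes not dividing $a$. The fractional ideal $\fJ=(1,\theta)$ is invertible, of norm $1/|a|$, and $\fJ^{e-1} = \ZZ+\cdots+\ZZ\theta^{e-1}$. The dual of $\cO_g$ under $\langle \xi,\xi' \rangle = \Tr(\xi\xi'/g'(\theta))$ is $\fJ^{e-2}$.

The first lemma is a crude relative of the averages of Ho, Shankar and Varma \cite{hsv}, and follows the same method. We need it for all orders and all degrees.

\begin{lemma} \label{L:torsion}
For $G \geq 2$, the sum of $\#\Pic(\cO_g)[2]$ over primitive irreducible $g$ of degree $e \leq n$ and height at most $G$ is $O(G^{e+3})$.
\end{lemma}
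\begin{proof}
The case $e=1$ is trivial. For even $e$, the map $\Pic(\cO_{xg}) \to \Pic(\cO_g)$ is a surjection of finite abelian groups, as one sees on id\`eles. So it suffices to prove the bound $G^{e+1}(\log G)^e$ for odd $e \geq 3$, summing over all primitive separable $g$.

Wood \cite{wood2} (see also \cite[\S 2.2]{hsv}) identifies the $\mathrm{SL}_e(\ZZ)$-orbits of pairs $(A_1,A_2)$ of integral symmetric matrices satisfying $\det(xA_1-A_2)=g$ with the pairs $(\mathfrak b,\delta)$ satisfying $\mathfrak b^2 \subseteq \delta\fJ^{e-3}$ and $\Nm(\mathfrak b)^2 = \Nm(\delta)\Nm(\fJ^{e-3})$, up to $(\mathfrak b,\delta) \sim (\beta\mathfrak b,\beta^2\delta)$. Multiplying ideals by $\fJ^{(e-3)/2}$ embeds $\Pic(\cO_g)[2]$ in this set. So we count orbits.

Put $Y=G^{1/e}$. Over $\RR$, a pair is an orthogonal sum of blocks of sizes $1$ and $2$. Normalize each block, and use the fact that heights of polynomials are multiplicative up to constants. This presents the orbit as a Euclidean lattice of covolume $\asymp 1$ carrying two forms of norm $O(Y)$. Let its minima be $\asymp t_1 \leq \cdots \leq t_e$, with the $t_i$ powers of $2$. In a reduced basis the $(i,j)$ entries are $O(Yt_it_j)$. The same bound holds in $\gg \prod_{i<j}t_j/t_i$ bases, obtained by adding multiples of earlier vectors to later ones. Stabilizers have order at most $2^e$. So the number of orbits with given $t_i$ is
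\begin{equation} \label{eq:orbits}
\ll \prod_{i \leq j}\max(1,Yt_it_j)^2\prod_{i<j}t_i/t_j.
\end{equation}

We have $Yt_it_{e-i} \gg 1$ for $1 \leq i<e$. Otherwise both matrices would have a vanishing upper left $i \times (e-i)$ block, and $g$ would have a repeated factor. Together with $\prod t_i \asymp 1$, this gives $t_e^2 \ll Y^{e-1}$ and leaves $O((\log G)^e)$ choices for the $t_i$. It also shows that $\max(1,Yt_it_j)/(Yt_it_j)$ is $O(1)$ for $i+j \geq e$, and is $O(t_{e-i}/t_j)$ for $i+j<e$. The product of $t_{e-i}/t_j$ over ordered pairs with $i+j<e$ is $\prod_{i<j<e}t_j/t_i$. The diagonal terms occur once more in \eqref{eq:orbits}, and contribute at most $\prod_{i<e}t_e/t_i$. Hence \eqref{eq:orbits} is $\ll \prod_{i \leq j}(Yt_it_j)^2 \asymp G^{e+1}$.
\end{proof}

\begin{lemma} \label{L:residues}
Let $1 \leq e<n$, $H \leq M \leq H^n$ and $1 \leq G \leq M^{1/2}$. There are $\lesssim H^eG^{n+4}/M$ choices of $(g,I,\alpha)$ such that:
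\begin{enumerate}
\item[(a)] $I=(p,x-u)$ with $p \in [M,2M]$ prime, and every nonzero member of $I$ of degree at most $e$ has height $\gg G$;
\item[(b)] $g \in I$ is primitive and irreducible, of degree $e$ and height $\asymp G$, and $g' \notin I$;
\item[(c)] $\alpha$ is a nonzero element of $\QQ[x]/(g)$ represented by a member of $I^2$ of degree at most $n$ and height $O(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Some $c \in \{0,\dots,n\}$ has $|g(c)| \asymp G$, and then $p \nmid g(c)$. Substituting $c+1/x$ for $x$ and clearing denominators, we may assume that the leading coefficient $a$ of $g$ satisfies $|a| \asymp G$. Give $K_\RR = \RR[x]/(g)$ the norm for which $1,\theta,\dots,\theta^{e-1}$ is orthonormal. Multiplication in $K_\RR$ is then bounded uniformly in $g$.

Fix $g$ and put $\cO=\cO_g$. By (b), the ideal $I$ corresponds to an invertible prime $\fp$ of $\cO$ of norm $p$. By (c), $\fa = \alpha\fJ^{-n}\fp^{-2}$ is an invertible integral ideal. Restrict $|\Nm(\alpha/H)|$ to an interval $[\eta,2\eta]$, so that $\Nm\fa \asymp \eta H^eG^n/M^2$. There are $O(\log H)$ intervals to consider. We make four choices in turn.

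First choose $\fa$. Invertible ideals are locally principal. For each prime $l$, the sum of the inverse norms of the principal ideals of finite index in $\cO \otimes \ZZ_l$ is the reciprocal of the measure of the unit group, which is at most $(1-1/l)^{-e}$. So there are $O(T(\log 2T)^e)$ invertible integral ideals of norm at most $T$, uniformly in $\cO$. This gives $\lesssim \eta H^eG^n/M^2$ choices.

Next locate $\alpha/H$ multiplicatively. Let $\mathcal U$ be a small fixed ball about $1$ in $K_\RR$. For each possible value $\xi$ of $\alpha/H$, the set $\xi\mathcal U$ has volume $\asymp \eta$ and lies in a fixed bounded set. A maximal disjoint collection of these sets thus has $O(1/\eta)$ members. It divides the possible $\alpha$ into $O(1/\eta)$ groups, within each of which all ratios are close to $1$. Choose a group, and fix one solution $(\fp_0,\alpha_0)$ consistent with the choices so far.

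Any other solution satisfies $(\fp\fp_0^{-1})^2 = (\alpha/\alpha_0)\cO$. Modulo pairs $(\beta\cO,\beta^2)$, there are at most
\[
\#\Pic(\cO)[2] \cdot \#(\cO^\times/\cO^{\times2}) \ll \#\Pic(\cO)[2]
\]
possibilities for $(\fp\fp_0^{-1},\alpha/\alpha_0)$. Choose one. Two remaining solutions differ by $(\beta\cO,\beta^2)$ with $\beta^2$ close to $1$. Such a $\beta$ is an element close to $1$ times one of the at most $2^e$ square roots of $1$ in $K_\RR$. After $O(1)$ further subdivisions, all solutions therefore have the form $(\beta\fp_1,\beta^2\alpha_1)$, with $(\fp_1,\alpha_1)$ a fixed solution, $\beta \in \fp_1^{-1}$ and $\|\beta\| \ll 1$.

Finally choose $\beta$. The form $a\langle\ ,\ \rangle$ has bounded entries and determinant $\pm1$, and the dual of $\fp_1^{-1}$ under it is $a^{-1}\fp_1\fJ^{e-2}$. A member of $\fp_1\fJ^{e-2}$ is a polynomial in $\theta$ of degree less than $e$ belonging to the corresponding ideal $I$. By (a), the dual lattice has first minimum $\gg 1$. By transference, all minima of $\fp_1^{-1}$ are $O(1)$. Its covolume is $\asymp G^{e-1}/M$, so there are $O(M/G^{e-1})$ choices of $\beta$.

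The product of these counts is $\lesssim \#\Pic(\cO_g)[2] \cdot H^eG^{n-e+1}/M$. Now sum over $g$ using Lemma~\ref{L:torsion}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tail}]
Suppose that $f \in \cF$ and $p^2 \mid \Delta(f)$, so that $f \in I^2$ as above. By (iii) we have $p>H$, and hence $p^2q(Z(f))$ divides $\Delta(f)$. Since $q(Z(f)) \approx H^{v/2}$, we get $p \lesssim H^{(3n+d-3)/4}$. We may thus suppose that $p \in [M,2M]$, with
\[
H \leq M \leq H^{181n/240}.
\]
Put $j = \lfloor 2n/5 \rfloor$ if $M \leq H^{n/5}$, and $j = \lfloor 13n/15 \rfloor$ otherwise. Let the least height of a nonzero member of $I$ of degree at most $j$ lie in $[G,2G)$, with $G$ a power of $2$. By the pigeonhole principle, $G \ll M^{1/(j+1)}$.

Since $I$ is prime and $G$ is much smaller than $p$, a member of least height has a primitive irreducible factor $g \in I$. If $g' \in I$, replace $g$ by such a factor of $g'$, and repeat. After at most $n$ steps we have $g \in I$ of degree $e \in [1,j]$ and height $\asymp G$, with $g' \notin I$. The residue $\alpha$ of $f$ modulo $g$ is nonzero, as $f$ is irreducible. So Lemma~\ref{L:residues} applies. There are $O((\log H)^2)$ choices of $(M,G,e)$, and it suffices to save a power of $H$ for each.

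Two polynomials with the same $(g,I,\alpha)$ differ by $gh \in \Gamma$, where $h \in \ZZ[x]$ has degree at most $n-2-e$ and height $O(H/G)$. Since $(gh)' \in I$ and $g' \notin I$, we have $h \in I$. In particular, distinct $h$ with the same coefficients in degrees above $j$ are at distance at least $G$.

Suppose first that $M \leq H^{n/5}$, so that $G \ll H^{1/2}$ and $j \leq n-2-e$. Fix the coefficients of $h$ in degrees above $j$. The $d$ conditions $(gh)'(a_i)=0$ on the remaining coefficients are independent by Hermite interpolation, since $g$ is separable and $2d \leq j$. So there are $O((H/G^2)^{j+1-d})$ choices for those coefficients. The number of $f$ is therefore
\[
\lesssim \frac{H^eG^{n+4}}{M}\Bigl(\frac HG\Bigr)^{n-2-e-j}\Bigl(\frac{H}{G^2}\Bigr)^{j+1-d} \leq \frac{H^vG^{2d+4}}{M} \ll H^{v-1/2}.
\]

Now suppose that $M>H^{n/5}$, and ignore the conditions at the $a_i$. With $i=\min(j+1,n-1-e)$, there are $O((H/G)^{n-1-e}\min(G,H/G)^{-i})$ choices of $h$. As $e \leq j$ and $i \geq n-1-j$, the number of $f$ is
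\[
\lesssim H^{n-1}M^{-1}G^{j+5}\min(G,H/G)^{-(n-1-j)}.
\]
This increases with $G$, so we may take $G=M^{1/(j+1)}$. For large $n$ we then have $H^{1/5} \leq G \leq H^{181/208}$, and so $\min(G,H/G) \geq H^{27/208}$. Since $n-1-j \geq 2n/15-1$, the count is $\lesssim H^{n+4-9n/520}$. As $9/520>1/60$, this is $O(H^{v-1})$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:monic}]
Use Family II with $H=N^{1/(2n)}$, so that $|\Delta(f)| \leq N$ for large $N$. By Proposition~\ref{P:tail}, at least half of the members of $\cF$ have squarefree discriminant. Each integer $f(a_i)$ divides $\Delta(f)$, because $x-a_i$ divides $f'$, and so does each prime of $Z(f)$. Hence each discriminant arises from $\lesssim 1$ equivalence classes. By Proposition~\ref{P:pairs}, the number of distinct squarefree discriminants is
\[
\gtrsim H^{2v-3\nu/4-(3/2-\sqrt2)\kappa\nu-3}.
\]
As $n \to \infty$ we have $v/n \to 59/60$, $\nu/n \to 39/20$ and $\kappa \to 1/116$. The exponent of $N$ therefore tends to
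\[
\frac{59}{60} - \frac{117}{160} - \frac{39}{4640}\Bigl(\frac32-\sqrt2\Bigr) = 0.25136\ldots > \frac14+\frac1{750}.
\]
Taking $n$ large and then $\eps$ small completes the proof.
\end{proof}

\section{Further remarks}

We do not expect either exponent to be optimal. For monic polynomials the natural target is $N^{1/2+1/n}$, since that exponent is conjectured in \cite{bsw1} to be the true one for monogenic fields. For fields defined by binary forms, the corresponding target is $N^{1/2+1/(n-1)}$. We have not proved either bound.

Family I has only $O(Q^3)$ members, and we have shown that they give $\gtrsim Q^{3-3/(2n)}$ field discriminants. A substantial improvement of Theorem~\ref{T:fields} therefore needs a larger family. Decreasing $B$ enlarges the family, but it also shrinks the linear factor $\pi(f)$, which is the source of the gain over $1/4$.

In Theorem~\ref{T:monic}, the main limitation is Proposition~\ref{P:tail}. For primes near $H^{3n/4}$ its proof saves only about $H^{9n/520}$, and this must exceed the cost $H^d$ of prescribing the critical points. A stronger estimate for large primes would allow a larger $d$, and hence a larger exponent.

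\end{document}
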